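\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{result}{Result}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\npub}{n_{\mathrm{pub}}}
\newcommand{\nint}{n_{\mathrm{int}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Raptor}{\textsc{Raptor}}

\title{Sharp Constants and the Value of Interaction\\ in Locally Private Uniformity Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

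\begin{document}
\maketitle

\begin{abstract}
We study uniformity testing over $k$ symbols, at total variation distance $\gamma$, under $\eps$-local differential privacy. Acharya, Canonne, Freitag, and Tyagi showed that public-coin tests need $\Theta(k/(\gamma^2\eps^2))$ users when $\eps\le1$. We determine this number up to a factor $1+o(1)$ as $k\to\infty$, for every $\eps$, every $\gamma<1/2$ and every pair of error probabilities. The constant solves an extremal problem over the spectra of private channels, which we solve explicitly for small $\eps$, as $\eps\to\infty$, and as the error tends to zero. For error $1/3$ and all sufficiently small $\eps$ the answer is $\frac{2\ln2}{\ln(3/2)}\cdot\frac{k}{4\gamma^2\tanh^2(\eps/2)}$.

At this precision, interaction helps. At high confidence, two rounds divide the number of users by about $12.8$, and no fully interactive protocol does better. We also find the interactive sample complexity, up to absolute constants, for all type I and type II error probabilities. At small significance levels it is below the public-coin one by an unbounded factor.
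\end{abstract}

\section{Introduction}

Under local differential privacy (LDP), each user randomizes her own datum before the curator sees it. Inference then takes many more users than it would without privacy, so it matters to know how many. A basic instance is \emph{uniformity testing}: each user holds a sample from a distribution $p$ on $[k]$, and the curator must decide whether $p$ is uniform or $\gamma$-far from uniform.

Acharya, Canonne, Freitag, and Tyagi~\cite{ACFT19} proved that, with public randomness and $\eps\le1$, this takes $\Theta(k/(\gamma^2\eps^2))$ users. Their mechanism, \Raptor, has each user privately report whether her sample lies in a public random set. Later work showed that sequential interaction does not change this order~\cite{AJM20,BB20,ACLST22}. These theorems leave the constant unspecified, and their lower bounds treat the error probability as fixed. We therefore ask the following.
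\begin{quote}\it
Exactly how many users does a locally private uniformity test need, and is a second round of messages ever worth having?
\end{quote}
We first state our results, and then describe the proofs and the earlier work.

\subsection{Algorithms and results}

An \emph{$(\alpha,\beta)$-test} rejects the uniform distribution with probability at most $\alpha$, and accepts each $\gamma$-far distribution with probability at most $\beta$. Let $\npub(\alpha,\beta)$ and $\nint(\alpha,\beta)$ be the least numbers of users of such a test in the noninteractive public-coin model and in the fully interactive model. Throughout,
\[
N:=\frac{k}{4\gamma^2},\qquad \tau:=\tanh(\eps/2),\qquad \sigma:=\sinh(\eps/2).
\]
For small $\eps$, both $N/\tau^2$ and $N/\sigma^2$ are close to $k/(\gamma^2\eps^2)$.

Our first test runs \Raptor{} with a carefully chosen number of sets.
\begin{algorithm}[H]
\begin{algorithmic}[1]
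\State Publicly choose $r$, by a coin flip between two values depending on $(\alpha,\beta)$, and draw $r$ independent uniformly random subsets of $[k]$.
\State Each user picks one of the sets at random. She sends its index, and uses randomized response to report whether it contains her sample.
\State Declare \textsf{not uniform} if the sum of the squares of the $r$ standardized biases is large, or if a guard test run on a vanishing fraction of the users rejects.
\end{algorithmic}
\caption{Uniformity testing using $r$ random sets}\label{alg:one}
\end{algorithm}
Let $c_\star(\alpha,\beta)$ be the least $B$ such that $\chi^2_r$ can be told from $(1+B/r)\chi^2_r$ with errors $(\alpha,\beta)$, where the tester chooses $r\geq1$, possibly at random.

\begin{result}[Exact public-coin sample complexity]\label{res:exact}
Fix $\eps>0$, $\gamma\in(0,1/2)$, and $\alpha,\beta>0$ with $\alpha+\beta<1$. As $k\to\infty$,
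\[
\npub(\alpha,\beta)=(1+o(1))\,c_\eps(\alpha,\beta)\,N ,
\]
where $c_\eps(\alpha,\beta)$ is defined in Section~\ref{sec:gauss} and satisfies $c_\star/\sigma^2\le c_\eps\le c_\star/\tau^2$. Moreover, there is $\eps_0=\eps_0(\alpha,\beta)>0$ such that
\[
c_\eps(\alpha,\beta)=c_\star(\alpha,\beta)/\tau^2\qquad\text{for all }\eps\le\eps_0 ,
\]
and in this range Algorithm~\ref{alg:one} is asymptotically optimal.
\end{result}

One might hope that the last formula holds for every $\eps$. It does not, as the next result shows.

\begin{result}[Values of the constant]\label{res:values}
\leavevmode
\begin{enumerate}
\item[(i)] $c_\star(\frac13,\frac13)=\frac{2\ln2}{\ln(3/2)}=3.419\ldots$, attained with $r=2$. For these errors,
\begin{equation}\label{eq:bracket}
\frac{c_\star}{\sigma^2}\le c_\eps\le c_\star\cdot\frac{\min\{(e^\eps+1)^2,\ (e^\eps+2)^2/2\}}{(e^\eps-1)^2}.
\end{equation}
The two bounds are within a factor $1.031$ for all $\eps\le1$, and coincide at $\eps=\ln2$. The upper bound is below $c_\star/\tau^2$ whenever $e^\eps>\sqrt2$.
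\item[(ii)] For every $\eps$, as $\delta\to0$ we have $c_\eps(\delta,\delta)\sim\ln(1/\delta)/(\kappa\sigma^2)$, where
\[
\kappa:=\max_{t>0,\ 0<z<1}\frac{\ln(1+zt)-z\ln(1+t)}{2t},\qquad 1/\kappa\approx25.5 .
\]
\item[(iii)] For every $(\alpha,\beta)$, as $\eps\to\infty$ we have $c_\eps(\alpha,\beta)\sim\sqrt{512/27}\,(z_\alpha+z_\beta)\,e^{-\eps/2}$, where $z_a$ is the upper $a$-quantile of $\mathcal N(0,1)$.
\end{enumerate}
\end{result}

We turn to interaction. The following two-round test has the design of Berrett and Butucea~\cite{BB20}, with a first round and a clipping level chosen so as to lose nothing in the constant.
\begin{algorithm}[H]
\begin{algorithmic}[1]
\State Most users report by optimized unary encoding. The curator estimates $p(x)-1/k$ for each $x$, and clips the estimates at a large constant number of standard deviations.
\State Each remaining user sends one private bit, with bias proportional to the clipped estimate at her own sample.
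\State Declare \textsf{not uniform} if the mean of these bits is noticeably above its value under uniformity.
\end{algorithmic}
\caption{Uniformity testing in two rounds}\label{alg:two}
\end{algorithm}

\begin{result}[Interactive constant at high confidence]\label{res:int}
Fix $\eps>0$ and $\gamma\in(0,1/2)$. As $\delta\to0$, both the $\liminf$ and the $\limsup$ over $k$ of $\nint(\delta,\delta)/N$ are asymptotic to $2\ln(1/\delta)/\sigma^2$. Algorithm~\ref{alg:two} attains this.
\end{result}
Compared with Result~\ref{res:values}(ii), this saves a factor $1/(2\kappa)\approx12.8$ at every privacy level. The saving is unbounded when false rejections must be much rarer than false acceptances.

\begin{result}[Interactive sample complexity for all errors]\label{res:errors}
For all $k\ge2$, $\gamma\le1/4$, $\eps\le1$ and $\alpha,\beta\le1/3$, up to absolute constants,
\[
\nint(\alpha,\beta)\asymp\frac{k\ln(1/\beta)+k\sqrt{\ln(1/\alpha)}+\ln(1/\alpha)}{\gamma^2\eps^2},
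\]
and Algorithm~\ref{alg:two} attains this. In contrast, $\npub(\alpha,\beta)\gtrsim k\ln(1/\alpha)/(\gamma^2\eps^2)$.
\end{result}
For $\beta=1/3$, two rounds thus save a factor of order $\min\{\sqrt{\ln(1/\alpha)},k\}$. Table~\ref{tab} compares these results with earlier bounds.

\begin{table}[ht]\centering\small
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|l|c|c|}\hline
 & \textbf{This work} & \textbf{Previous}~\cite{ACFT19,ACFST21}\\\hline
Public-coin, error $1/3$, $\eps\le\eps_0$ & $3.419\ldots\times N/\tau^2$ & $\Theta\big(\frac{k}{\gamma^2\eps^2}\big)$\\\hline
Public-coin, error $\delta\to0$ & $\approx25.5\,N\ln(1/\delta)/\sigma^2$ & $O\big(\frac{k\ln(1/\delta)}{\gamma^2\eps^2}\big)$\\\hline
Interactive, error $\delta\to0$ & $2N\ln(1/\delta)/\sigma^2$ & $O\big(\frac{k\ln(1/\delta)}{\gamma^2\eps^2}\big)$\\\hline
Interactive, errors $(\alpha,1/3)$ & $\Theta\big(\frac{k\sqrt{\ln(1/\alpha)}+\ln(1/\alpha)}{\gamma^2\eps^2}\big)$ & $O\big(\frac{k\ln(1/\alpha)}{\gamma^2\eps^2}\big)$\\\hline
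\end{tabular}
\caption{Number of users for uniformity testing. The new entries in the first three rows are asymptotic equivalents, with $k\to\infty$ first. The earlier bounds assume $\eps\le1$.}\label{tab}
\end{table}

\subsection{Proof techniques}

A channel enters the problem only through the eigenvalues $s_j$ of its Fisher information at the uniform distribution. We show that a public-coin protocol with $TN$ users is asymptotically worth at most one observation of a Gaussian sequence whose $j$-th variance is $1$ under the null and $1+Ts_j$ under the alternative. Bounds on a divergence would lose a constant here, so we find the limit law of the likelihood ratio itself. Conversely, hashing the domain lets a protocol realize the spectrum of any fixed channel.

It remains to choose the best spectrum. Privacy bounds its sum by $\sigma^2$, whereas \Raptor{} achieves only $\tau^2$. Among spectra of a given sum a flat one is best, so a channel that beats \Raptor{} for small $\eps$ must have nearly bounded rank. Our key step is a rigidity statement: a channel of nearly bounded rank can raise its trace above $\tau^2$ only by moving much more mass onto small eigenvalues, where it is wasted.

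For the two-round test, an exponential moment bound shows that the first round finds a direction correlated with $p-u$, failing with probability about $e^{-\sigma^2T/2}$. The second round then has an error exponent quadratic in $T$. The matching lower bounds use the product form of the likelihood of a transcript.

\paragraph{On the range of parameters.} The threshold $\eps_0$ comes from a compactness argument, and we have no numerical value for it. For intermediate $\eps$ the constant $c_\eps$ is characterized, but not in closed form; we conjecture that the upper bound in~\eqref{eq:bracket} is exact for all $\eps\le1$. We do not determine the interactive constant at a fixed error probability, and we do not treat private coins or independence testing.

\subsection{Related prior work}

The closest work is~\cite{ACFT19} and its journal version~\cite{ACFST21}. Lower bounds for noninteractive protocols in terms of norms of a channel matrix appear in~\cite{ACT20}, and the hashing we use is a form of domain compression~\cite{ACHST20}. The bound $\Omega(k/(\gamma^2\eps^2))$ for sequential protocols is due to~\cite{AJM20,BB20,ACLST22}. Our proof of the term $k\sqrt{\ln(1/\alpha)}$ adapts the idea of~\cite{ACLST22} that testing is limited by how much has been learned. Fully interactive protocols are studied in~\cite{JMNR19}; for a recent use of their product structure in estimation, see~\cite{LCH26}. To our knowledge, none of these works gives an exact constant for testing, or a gap between interactive and public-coin uniformity testing under pure LDP.

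Without privacy, the dependence on the error probability is known~\cite{DGPP18}, and so are sharp constants~\cite{GP22}. For locally private \emph{estimation}, the quantity $\sigma^2$ and the mechanisms attaining it are familiar: subset selection~\cite{WHW16,YB18} and optimized unary encoding~\cite{WBLJ17}. The reduction to two-valued channels is from~\cite{KOV16}.

Our auxiliary Lemma~\ref{lem:flat} on flat spectra is a relative of the extremal results for Gaussian quadratic forms in~\cite{SB03,AHT13}, and of optimal diversity in fading channels~\cite{Ken69}. Its proof follows the two-step plan of~\cite{AHT13}. The rigidity argument is in the spirit of~\cite{FKN02}.

\section{Notation and Preliminaries}

We write $u$ for the uniform distribution, and call $p$ \emph{$\gamma$-far} if $\frac12\|p-u\|_1>\gamma$. Inner products and norms are the unnormalized ones, except that a subscript $u$ refers to $L^2(u)$. The constants $c,C>0$ may change from line to line.

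\subsection{Local differential privacy}

In an \emph{interactive} protocol, users exchange finitely many messages from finite alphabets. A public random seed and the earlier messages determine who speaks next, and a user may speak many times. The protocol is $\eps$-LDP if, for each seed, changing one user's sample changes the probability of each transcript by a factor of at most $e^\eps$. In a \emph{public-coin} protocol, given the seed, each user independently passes her sample once through an $\eps$-LDP channel. We include the seed in the transcript, and write $P_p$ for the law of the transcript when the samples are drawn from $p$.

\begin{fact}\label{fact:product}
The transcript of an $\eps$-LDP protocol determines positive functions $w_1,\dots,w_n$ on $[k]$ with mean $1$ under $u$, with $\max w_i\le e^\eps\min w_i$, and with $\|w_i-1\|_u^2\le\sigma^2$. If the samples are independent with laws $p_1,\dots,p_n$, the transcript has density $\prod_i\ip{p_i}{w_i}$ with respect to $P_u$.
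\end{fact}
\begin{proof}
Given the seed and the samples, the probability of a transcript is a product over users of the probability that her private coins produce her messages. Normalize the $i$-th factor to get $w_i$; privacy gives the ratio bound. With $l=\min w_i$, the mean of $(w_i-l)(e^\eps l-w_i)$ is nonnegative. So the variance of $w_i$ is at most $(1-l)(e^\eps l-1)\le(e^\eps-1)^2/(4e^\eps)=\sigma^2$.
\end{proof}

\subsection{The spectrum of a mechanism}\label{sec:spectrum}

Let $W$ be an $\eps$-LDP channel on $[m]$, and let $Z$ be its output on a uniform input $X$. Put $\xi_z:=W(z\mid\cdot)/\Pr[Z=z]-1$, and define an operator on $L^2(u)$ by $H\phi:=\E[\xi_Z\ip{\xi_Z}{\phi}_u]$. Its eigenvalues $s_1\ge s_2\ge\cdots$ form the \emph{spectrum} of $W$. Let $\cS_\eps$ be the set of spectra of all $\eps$-LDP channels on all finite alphabets. We have $H1=0$ and $\ip{\phi}{H\phi}_u=\Var(\E[\phi(X)\mid Z])$. With Fact~\ref{fact:product}, this gives
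\[
0\le s_j\le1,\qquad \textstyle\sum_js_j\le\sigma^2 .
\]
Write $\be_r:=(1/r,\dots,1/r,0,\dots)$, with $r$ nonzero entries. We need two examples.

\paragraph{\Raptor{} with $r$ sets.} On input $a\in\{\pm1\}^r$, output $(j,b)\in[r]\times\{\pm1\}$ with probability $(1+\tau ba_j)/(2r)$. The spectrum is $\tau^2\be_r$.

\paragraph{Subset selection.} Output a subset of $[m]$ of size $\rho m$, where the sets containing the input are $e^\eps$ times as likely as the others. By symmetry, the spectrum is
\begin{equation}\label{eq:subset}
\frac{(e^\eps-1)^2\rho(1-\rho)}{(1+(e^\eps-1)\rho)^2}\;\be_{m-1}.
\end{equation}
The scalar equals $\sigma^2$ at $\rho=1/(e^\eps+1)$. The case $\rho=1/m$ is $m$-ary randomized response.

\subsection{A Gaussian testing problem}\label{sec:gauss}

Let $t$ be a nonnegative summable sequence, and let $G_1,G_2,\dots$ be independent standard Gaussians. The likelihood ratio of $\bigotimes_j\mathcal N(0,1+t_j)$ against $\bigotimes_j\mathcal N(0,1)$ is
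\[
L_t:=\prod_j(1+t_j)^{-1/2}\exp\Big(\frac{t_jG_j^2}{2(1+t_j)}\Big).
\]
Let $R_t(a)$ be the power of the best test of level $a$. For $\lambda\ge0$, put
\[
F_\lambda(t):=\E(L_t-\lambda)_+=1-\E\min(L_t,\lambda)=\max_{a}\,(R_t(a)-\lambda a).
\]
Let $\cT_B$ be the set of nonincreasing nonnegative sequences with sum at most $B$. It is compact under coordinatewise convergence.

\begin{lemma}\label{lem:basic}
Let $\lambda>0$, $Q:=\frac12\sum_jt_jG_j^2$ and $y:=\ln\lambda+\frac12\sum_j\ln(1+t_j)$, and let $E$ be an independent standard exponential variable. Then:
\begin{enumerate}
\item[(i)] $t\mapsto L_t$ is continuous from $\cT_B$ to $L^1$.
\item[(ii)] For $t\ne0$, $\ \partial_jF_\lambda(t)=\Pr[Q\le y<Q+t_jE]/(2(1+t_j))$. So $F_\lambda$ is nondecreasing in each coordinate.
\item[(iii)] $F_\lambda(t)\ge(1-\lambda)_+$. If this is strict, then $t\neq0$, $y>0$, and $\partial_jF_\lambda(t)>0$ whenever $t_j>0$.
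\end{enumerate}
\end{lemma}
\begin{proof}
For $t\in\cT_B$ and $J\ge2B$, the product of the factors with $j>J$ has mean $1$ and variance $\prod_{j>J}(1-t_j^2)^{-1/2}-1=O(B^2/J)$ as $J\to\infty$. The first $J$ factors are continuous in $L^1$ by Scheff\'e's lemma. This gives (i).

We have $\partial_jF_\lambda=\E[\partial_jL_t\,\mathbf 1\{L_t>\lambda\}]$. Changing measure to the alternative turns this into $\E[(G_j^2-1)\mathbf 1\{Q>y\}]/(2(1+t_j))$. Weighting by $G_j^2$ replaces $G_j^2/2$ by $G_j^2/2+E$ in law, which gives (ii).

The inequality in (iii) is Jensen's. It is an equality if $t=0$, or if $y\le0$, since then $L_t\ge\lambda$. If $y>0$ then $\Pr[Q\le y]>0$, so (ii) applies.
\end{proof}

For a family $\cS\subseteq\cT_B$ containing a nonzero sequence, define
\[
\Pi_\cS(T):=\min_{\lambda\ge0}\Big\{\lambda\alpha+\sup_{s\in\cS}F_\lambda(Ts)\Big\}.
\]
This is the least concave majorant of $\sup_sR_{Ts}$, evaluated at $\alpha$. It is therefore the supremum of the power of level-$\alpha$ tests that first choose between two members of $\cS$ by a coin flip.

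\begin{lemma}\label{lem:pi}
$\Pi_\cS$ is continuous and strictly increasing from $\alpha$ to $1$. For $T>0$, every minimizing $\lambda$ satisfies $\sup_sF_\lambda(Ts)>(1-\lambda)_+$.
\end{lemma}
\begin{proof}
We may take $\cS$ closed and $\lambda\le1/\alpha$, so continuity follows from compactness. The values at $0$ and $\infty$ are clear.

Suppose that $T>0$ and the supremum equals $(1-\lambda)_+$. Since $L_{Ts}$ is unbounded for $s\ne0$, we have $\lambda<1$ and $L_{Ts}\ge\lambda$ for all $s$. No $L_{Ts}$ has an atom at $\lambda$, so compactness gives $\sup_s\Pr[L_{Ts}\le\lambda+h]\to0$ as $h\downarrow0$. Raising $\lambda$ by $h$ then changes the objective by $(\alpha-1)h+o(h)<0$, so $\lambda$ is not a minimizer.

Now let $T<T'$, let $\lambda$ be minimizing for $T'$, and let $s$ maximize $F_\lambda(Ts)$. Either $F_\lambda(Ts)=(1-\lambda)_+$, or $F_\lambda(Ts)<F_\lambda(T's)$ by Lemma~\ref{lem:basic}. In both cases $\Pi_\cS(T)<\Pi_\cS(T')$.
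\end{proof}

Write $\Pi_\eps$ for $\Pi_{\cS_\eps}$, and $\Pi_\star$ for the function of the family $\{\be_r:r\ge1\}$. We define $c_\eps(\alpha,\beta)$ and $c_\star(\alpha,\beta)$ as the unique solutions of
\[
\Pi_\eps(c_\eps)=1-\beta,\qquad\Pi_\star(c_\star)=1-\beta .
\]
The following lemma is proved in Appendix~\ref{app:flat}.

\begin{lemma}[Flat spectra]\label{lem:flat}
The maximum of $F_\lambda$ on $\cT_B$ is attained at $B\be_r$ for some $r$. If it exceeds $(1-\lambda)_+$, every maximizer has this form.
\end{lemma}

\section{Optimal Public-Coin Uniformity Testing}\label{sec:upper}

We show that a protocol can realize any spectrum in $\cS_\eps$. Applied to \Raptor{} with $r$ sets, the construction below is Algorithm~\ref{alg:one}.

\begin{theorem}\label{thm:ub}
Under the hypotheses of Result~\ref{res:exact}, $\limsup_k\npub/N\le c_\eps$.
\end{theorem}
\begin{proof}
Fix $T>c_\eps$. By Lemma~\ref{lem:pi}, some mixture of two Gaussian tests has level below $\alpha$ and power above $1-\beta$. A public coin can do the mixing. So it suffices to fix $\eta>0$, $a\in(0,1)$ and a channel $W$ on $[m]$ with nonzero eigenvalues $s_1,\dots,s_r$, and to give a test with $(1+\eta)n$ users, where $n=\lceil TN\rceil$, that has level $a+\eta+o(1)$ and power at least $R_{Ts}(a)-\eta-o(1)$.

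\emph{The main test.} Let $\phi_j$ be orthonormal eigenfunctions of $H$, and put $\psi_j(z):=\ip{\xi_z}{\phi_j}_u/\sqrt{s_j}$. Under a uniform input the $\psi_j(Z)$ are centered and orthonormal. Also $\E[\psi_j(Z)\mid X=x]=\sqrt{s_j}\,\phi_j(x)$.

Publicly draw a uniformly random map $h\colon[k]\to[m]$. Each of $n$ users passes $h(X_i)$ through $W$ and sends the output $Z_i$. The curator computes
\[
Y_j:=\frac1{\sqrt n}\sum_{i=1}^n\Big(\psi_j(Z_i)-\frac{\sqrt{s_j}}k\sum_x\phi_j(h(x))\Big),\qquad j\le r,
\]
and applies to $Y$ the level-$a$ likelihood ratio test for $t=Ts$. The acceptance region is a centered ellipsoid $\mathcal E$.

\emph{The guard.} Choose $g$ with $(13/16)^g\le\eta$, and form $g$ further groups of $n'=\lfloor\eta n/g\rfloor$ users. Each group has its own public random signs $\varsigma\in\{\pm1\}^k$, and each member sends a sign with mean $\tau\varsigma(X_i)$. The guard rejects if some group's sum differs from its mean under $u$, given $\varsigma$, by more than $\sqrt{gn'/\eta}$. Its level is at most $\eta$ by Chebyshev's inequality. We reject if either test does.

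\emph{Analysis.} Take any sequence of distributions $p$, and put $\Delta:=p-u$. Passing to a subsequence, $k\|\Delta\|_2^2$ either tends to infinity or is bounded.

In the first case, the Paley--Zygmund inequality gives $|\ip\varsigma\Delta|\ge\|\Delta\|_2/2$ with probability at least $3/16$. With probability at least $1-\eta$ this holds for some group. The sum of that group is shifted by $n'\tau\|\Delta\|_2/2\gg\sqrt{n'}$ or more, so the guard rejects with probability at least $1-\eta-o(1)$.

In the second case $\|p\|_2\to0$, so the conditional law of $h(X_i)$ given $h$ tends to uniform in probability. By the central limit theorem, $Y-\mu$ is asymptotically $\mathcal N(0,I)$ and independent of $h$, where
\[
\mu_j:=\E[Y_j\mid h]=\sqrt{ns_j}\sum_x\Delta_x\phi_j(h(x)).
\]
For $p=u$ we have $\mu=0$, which gives the level. Suppose that $p$ is $\gamma$-far. Write $\mu=\mu'+\mu''$, where $\mu'$ collects the $x$ with $|\Delta_x|\le k^{-3/4}$. The two parts are independent and tight. The other $x$ contribute at most $k^{3/4}\|\Delta\|_2^2\to0$ to $\|\Delta\|_1$. By Cauchy--Schwarz, the small coordinates therefore satisfy $\sum\Delta_x^2\ge(4\gamma^2-o(1))/k$.

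Along a subsequence, Lindeberg's theorem now gives $\mu'\Rightarrow\mathcal N(0,v\operatorname{diag}t)$ with $v\ge1$. So every limit law of $Y$ is that of $\mathcal N(0,I+\operatorname{diag}t)$ plus an independent vector. By Anderson's inequality~\cite{And55}, shifting a centered Gaussian cannot increase the probability of a symmetric convex set. Hence $\limsup\Pr[Y\in\mathcal E]\le1-R_t(a)$.
\end{proof}

\section{Uniformity Testing in Two Rounds}

We now specify Algorithm~\ref{alg:two}. Fix $\eta\in(0,1/4)$ and an upper bound $\bar\eps$ on $\eps$. Constants in this section depend only on $\eta$ and $\bar\eps$. Put $B:=\sigma^2n/N$ and $\rho:=1/(e^\eps+1)$.

\paragraph{First round.} Each of $n$ users sends $k$ independent bits. The bit indexed by her sample is $1$ with probability $1/2$, and every other bit is $1$ with probability $\rho$. This is $\eps$-LDP, as $(1-\rho)/\rho=e^\eps$. If $n_x$ users send a $1$ in position $x$, set
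\[
Y_x:=\frac{n_x-n\rho-n(1/2-\rho)/k}{\sqrt{n\rho(1-\rho)}},\qquad
\mu:=\sigma\sqrt n\,(p-u),\qquad\zeta:=\sigma\sqrt n\,(\hat p-p),
\]
where $\hat p$ is the empirical distribution of the $n$ samples. Given the samples, the $Y_x$ are independent, with means $\mu_x+\zeta_x$ and variances $1+\sigma^2\hat p(x)$. By Hoeffding's lemma they are conditionally subgaussian with variance proxy $1+\sigma^2$.

Let $f$ clip a real number to $[-K,K]$. Let $\psi(v)$ equal $v^2/2$ for $|v|\le v_0$, and $v_0|v|-v_0^2/2$ otherwise. The constants $K$ and $v_0$ come from the next lemma, proved in Appendix~\ref{app:mgf}.

\begin{lemma}\label{lem:mgf}
There are $K\ge1$, $v_0\in(0,1/2]$ and $C$ such that, for every $x$,
\[
\ln\E\big[e^{-\mu_xf(Y_x)}\,\big|\,X_1,\dots,X_n\big]\le-(1-\eta)\psi(\mu_x)+C\big(\zeta_x^2+\hat p(x)+|\mu_x|/\sqrt n\big).
\]
\end{lemma}

\paragraph{Second round.} Put $\Psi_0:=k\psi(\sqrt{B/k})$. Each of $\lceil\eta n\rceil$ new users sends a sign with mean $\tau f(Y_x)/K$, where $x$ is her sample. The curator rejects if the average sign exceeds its conditional mean under $u$ by at least $\tau\eta\Psi_0/(2K\sigma\sqrt n)$.

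\begin{theorem}\label{thm:two}
There are constants $B_0$ and $c$ such that the following hold for $B\ge B_0$.
\begin{enumerate}
\item[(i)] The type I error is at most $e^{-c\min(B^2,Bk)}$, and the type II error is at most $3e^{-cB}$.
\item[(ii)] If $\eps,\gamma$ are fixed and $B$ is bounded, both errors are at most $e^{-(1-4\eta)B/2}$ for all large $k$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $D:=\sum_x\mu_xf(Y_x)$. Given the first round, the mean of a sign exceeds its mean under $u$ by $\tau D/(K\sigma\sqrt n)$. By Hoeffding's inequality, the type I error is at most $e^{-c\Psi_0^2}$, and the type II error is at most $e^{-c\Psi_0^2}+\Pr[D<\eta\Psi_0]$. Note that $\Psi_0\asymp\min(B,\sqrt{Bk})$.

Let $p$ be $\gamma$-far. Then $\|\mu\|_1\ge\sqrt{Bk}$, so $\Psi:=\sum_x\psi(\mu_x)\ge\Psi_0$ by convexity. Summing Lemma~\ref{lem:mgf} over $x$, using $\|\mu\|_1\le2\sigma\sqrt n$, and applying Markov's inequality, we get
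\begin{equation}\label{eq:round1}
\Pr[D<\eta\Psi]\le e^{-(1-3\eta)\Psi}+\Pr\big[C(1+\|\zeta\|_2^2)>\eta\Psi\big].
\end{equation}

(i) We have $\E\|\zeta\|_2^2\le\sigma^2$, and McDiarmid's inequality gives $\Pr[\|\zeta\|_2>\sigma(1+v)]\le e^{-v^2}$. So~\eqref{eq:round1} is at most $2e^{-c\Psi_0}$. This suffices when $B\le C_1k$, for any constant $C_1$.

For $B>C_1k$, use $yf(y)\ge K|y|-K^2$ to get
\[
D\ge K\big(\|\mu\|_1-Kk-2\|Y-\mu\|_1\big).
\]
If $C_1\ge16K^2$ and $\|Y-\mu\|_1\le\sqrt{Bk}/8$, this is at least $\sqrt{Bk}/2\ge\Psi_0$. Each of the $2^k$ sums $\sum_x\pm(Y_x-\mu_x)$ is centered and subgaussian with proxy $k(1+\sigma^2)+\sigma^2$. Thus $\Pr[\|Y-\mu\|_1>\sqrt{Bk}/8]\le2^ke^{-cB}\le e^{-cB/2}$ once $C_1$ is large.

(ii) For large $k$ we have $\Psi_0=B/2$. It suffices to show that the last term of~\eqref{eq:round1} tends to $0$ along every sequence of $\gamma$-far $p$. If $\Psi\to\infty$, this is Markov's inequality. If $\Psi$ is bounded, so is $\|\mu\|_\infty$, and hence $\|p\|_2\to0$. Then $\Var(\|\zeta\|_2^2)\le\sigma^4(2\|p\|_2^2+4/n)\to0$. Chebyshev's inequality finishes the proof, provided $\eta B_0/2>C(2+\sigma^2)$.
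\end{proof}

Part (i), with $\eta=1/8$ and $\bar\eps=1$, gives the upper bound of Result~\ref{res:errors}. Part (ii), with $B=2\ln(1/\delta)/(1-4\eta)$ up to rounding and $\eta$ arbitrarily small, gives that of Result~\ref{res:int}.

\section{Proofs of Optimality: Lower Bounds}

The asymptotic bounds use a version of Paninski's construction~\cite{Pan08}. Fix $\gamma'\in(\gamma,1/2)$, let $\theta$ be uniform on $\{\pm1\}^k$ with average $\bar\theta$, and set
\[
p_\theta(x):=\big(1+2\gamma'(\theta_x-\bar\theta)\big)/k .
\]
The symmetric event $\Theta:=\{|\bar\theta|\le k^{-1/4}\}$ has probability tending to $1$. On it, for large $k$, $p_\theta$ is a distribution at distance $\gamma'(1-\bar\theta^2)>\gamma$ from $u$. With $w_i$ as in Fact~\ref{fact:product}, put
\[
V_i:=\frac{2\gamma'}k(w_i-1),\qquad L:=\E_\theta\Big[\mathbf 1_\Theta\prod_i\big(1+\ip\theta{V_i}\big)\Big].
\]
Then $\ip{p_\theta}{w_i}=1+\ip\theta{V_i}$, $\ \|V_i\|_2^2\le4\gamma'^2\sigma^2/k$, and $\|V_i\|_\infty\le e^\eps/k$. An $(\alpha,\beta)$-test with rejection probability $\varphi$ satisfies
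\begin{equation}\label{eq:test}
\E_u\varphi\le\alpha,\qquad\E_u[(1-\varphi)L]\le\beta .
\end{equation}

\subsection{Lower bound for public-coin mechanisms}

\begin{theorem}\label{thm:lb}
Under the hypotheses of Result~\ref{res:exact}, $\liminf_k\npub/N\ge c_\eps$.
\end{theorem}
\begin{proof}
Suppose that there are tests with $n\le TN$ users for infinitely many $k$, where $T<c_\eps$. Choose $\gamma'$ so that $T':=T\gamma'^2/\gamma^2<c_\eps$. By~\eqref{eq:test}, $\beta+\lambda\alpha\ge\E_u\min(L,\lambda)$. We show that, for every choice of one seed for each $k$,
\begin{equation}\label{eq:goal}
\liminf_k\E_u\min(L,\lambda)\ge1-\sup_{s\in\cS_\eps}F_\lambda(T's).
\end{equation}
Averaging over the seed then gives $\Pi_\eps(T')\ge1-\beta$, a contradiction.

Given the seed, the $V_i$ are independent and centered under $P_u$. Put $M:=\sum_iV_i$ and $A:=\sum_i\E V_iV_i^\top$. The matrix $A$ is $4\gamma'^2n/k\le T'$ times the operator $H$ of the channel that picks a random user and outputs her index and message. Let $t^{(k)}$ be the eigenvalue sequence of $A$. It lies in $\cT_B$ with $B=T'\sigma^2$, so we may assume that it converges to some $t$. By Lemma~\ref{lem:basic}, $F_\lambda(t)\le\sup_sF_\lambda(T's)$.

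\emph{Step 1: expansion.} Let $\theta$ be independent of the messages. By Khintchine's inequality, $\sum_i\E|\ip\theta{V_i}|^3\to0$ and $\sum_i\E\ip\theta{V_i}^4\to0$. Given $\theta$, the terms $\ip\theta{V_i}^2$ are independent and their means sum to $\theta^\top A\theta$. Hence
\[
\sum_i\ln\big(1+\ip\theta{V_i}\big)=\ip\theta M-\tfrac12\theta^\top A\theta+o_P(1).
\]

\emph{Step 2: a Gaussian prior.} We use the invariance principle~\cite{MOO10}. It says that, for multilinear polynomials of degree two with bounded variance and largest influence tending to zero, replacing independent signs by independent standard Gaussians changes the mean of a bounded Lipschitz function by $o(1)$.

On $\{\pm1\}^k$ our polynomial in $\theta$ is multilinear, and the influence of $x$ is at most $M_x^2+A_{xx}\tr A$. We have $A_{xx}=O(1/k)$, $\ \E\sum_xM_x^4=O(1/k)$ and $\E\|M\|_2^2\le B$. So, in probability, the hypotheses hold given $M$. For $g\sim\mathcal N(0,I_k)$, the diagonal correction $\sum_xA_{xx}(g_x^2-1)$ tends to $0$ in $L^2$. Therefore, for every fixed $K$,
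\[
L\ge\E_g\min\big(K,e^{\ip gM-g^\top Ag/2}\big)-o_P(1).
\]
Removing the truncation changes the right side by at most $e^{2\|M\|_2^2}/K$, and $\|M\|_2$ is tight. Computing the Gaussian integral gives $L\ge\Lambda-o_P(1)$, where
\[
\Lambda:=\prod_j\big(1+t^{(k)}_j\big)^{-1/2}\exp\Big(\frac{\tilde M_j^2}{2(1+t_j^{(k)})}\Big)
\]
and $\tilde M_j$ are the coordinates of $M$ in an orthonormal eigenbasis of $A$.

\emph{Step 3: the limit.} For fixed $J$, Lindeberg's theorem gives $(\tilde M_j)_{j\le J}\Rightarrow(\sqrt{t_j}\,G_j)_{j\le J}$. The logarithm of the product over $j>J$ has mean $O(B^2/J)$. It is a constant plus $\frac12M^\top DM$, where $D$ is diagonal in the eigenbasis, with entries in $[0,1]$ that vanish for $j\le J$. By independence,
\[
\Var(M^\top DM)\le\sum_i\E\|V_i\|_2^4+2\tr(DADA)\le o(1)+2B^2/J .
\]
Letting $J\to\infty$ gives $\Lambda\Rightarrow L_t$. So the left side of~\eqref{eq:goal} is at least $\E\min(L_t,\lambda)=1-F_\lambda(t)$.
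\end{proof}

\subsection{Lower bounds for interactive protocols}

The next theorem completes the proof of Result~\ref{res:int}.

\begin{theorem}
For fixed $\eps>0$, $\gamma<1/2$ and $\alpha+\beta<1$, $\ \liminf_k\nint/N\ge2\sigma^{-2}\ln\frac{1-\alpha}\beta$.
\end{theorem}
\begin{proof}
Let $n\le TN$, and fix any transcript. On $\Theta$, the number $v=\ip\theta{V_i}$ satisfies $1+v\ge e^{-\eps}$, so $\ln(1+v)\ge v-v^2/2-C|v|^3$ with $C=C(\eps)$. Conditionally on $\Theta$, it has mean $0$, second moment at most $\|V_i\|_2^2/\Pr[\Theta]$, and third absolute moment $O(k^{-3/2})$. By Jensen's inequality,
\[
L\ge(1-o(1))\exp\big(-\sigma^2T\gamma'^2/(2\gamma^2)\big),
\]
uniformly over transcripts. By~\eqref{eq:test}, $\beta\ge(1-\alpha)\inf L$. Let $\gamma'\downarrow\gamma$.
\end{proof}

\begin{theorem}
The lower bounds of Result~\ref{res:errors} hold.
\end{theorem}
\begin{proof}
We first show that, for $\eps\le1$ and any distributions $p,q$,
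\begin{equation}\label{eq:kl}
\KL(P_p\|P_q)\le C\,\E_p\sum_i\ip{p-q}{w_i}^2 .
\end{equation}
By Fact~\ref{fact:product}, $\ell_i:=\ip q{w_i}/\ip p{w_i}$ is the likelihood ratio for changing the law of user $i$ alone. So $\E_p\ell_i=1$, and $\KL(P_p\|P_q)=\sum_i\E_p(\ell_i-1-\ln\ell_i)$. Since $\ell_i\ge1/e$ and $\ip p{w_i}\ge1/e$, this gives~\eqref{eq:kl}.

Now let $\theta$ be uniform on $\{\pm1\}^{\lfloor k/2\rfloor}$. Let $p_\theta$ add $4\gamma\theta_j/k$ to $u(2j-1)$ and subtract it from $u(2j)$, for each $j$. Each $p_\theta$ is $\gamma$-far. We have $\ip{p_\theta-u}{w_i}=\ip\theta{V_i}$, where now
\[
V_{ij}:=\frac{4\gamma}k\big(w_i(2j-1)-w_i(2j)\big).
\]
Put $B:=n\gamma^2\eps^2/k$ and $R:=\sum_i\ip\theta{V_i}^2$. Every transcript satisfies $\sum_i\|V_i\|_2^2\le C_0B$.

By data processing, $\KL(P_u\|P_{p_\theta})\gtrsim\ln(1/\beta)$ and $\KL(P_{p_\theta}\|P_u)\gtrsim\ln(1/\alpha)$. Averaging the first over $\theta$ and using~\eqref{eq:kl} gives $\ln(1/\beta)\lesssim B$; in particular $B\gtrsim1$. The second gives
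\[
\ln(1/\alpha)\lesssim\E R,
\]
where the transcript $\mathsf Z$ is drawn from $P_{p_\theta}$. We bound $\E R$ in three ways.

First, $R\le C_0kB$ by Cauchy--Schwarz.

Second, $\E_\theta e^{\ip\theta v^2/4}\le\sqrt2$ for unit vectors $v$. By convexity, $\E_\theta e^{R/(4C_0B)}\le\sqrt2$ for each fixed transcript. The Donsker--Varadhan inequality gives $\E R\le4C_0B\,(I(\theta;\mathsf Z)+1)$. Let $\theta^{(j)}$ be $\theta$ with coordinate $j$ flipped. Independence of the coordinates, convexity and~\eqref{eq:kl} give
\[
I(\theta;\mathsf Z)\le\sum_jI(\theta_j;\mathsf Z\mid\theta_{-j})\le\sum_j\E_\theta\KL\big(P_{p_\theta}\|P_{p_{\theta^{(j)}}}\big)\lesssim\E\sum_{i,j}V_{ij}^2\lesssim B .
\]
Thus $\ln(1/\alpha)\lesssim\min(kB,B^2)$, which proves the interactive bound.

Third, in a public-coin protocol, $V_i$ depends only on the seed and the message of user $i$. Their joint law under $p_\theta$ is at most $e$ times their law under $u$. Hence $\E R\lesssim B$, which proves the public-coin bound.
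\end{proof}

\section{Evaluating the Constant}

\subsection{High privacy}

\Raptor{} gives $\Pi_\eps(T)\ge\Pi_\star(\tau^2T)$. The trace bound and Lemma~\ref{lem:flat} give $\Pi_\eps(T)\le\Pi_\star(\sigma^2T)$. Hence $c_\star/\sigma^2\le c_\eps\le c_\star/\tau^2$. The gap is closed by the following theorem, proved in Appendix~\ref{app:rigid}.

\begin{theorem}[Rigidity]\label{thm:rigid}
Suppose that $F^*:=\max_{\cT_B}F_\lambda>(1-\lambda)_+$. Then there is $\eps_0>0$ such that $F_\lambda(Bs/\tau^2)\le F^*$ for all $\eps\le\eps_0$ and all $s\in\cS_\eps$.
\end{theorem}

\begin{proof}[Proof of Result~\ref{res:exact}]
Theorems~\ref{thm:ub} and~\ref{thm:lb} give the limit. Take $B=c_\star$, and let $\lambda$ be minimizing in $\Pi_\star(B)$. By Lemma~\ref{lem:pi}, Theorem~\ref{thm:rigid} applies. For $\eps\le\eps_0$, together with Lemma~\ref{lem:flat}, it gives $\Pi_\eps(B/\tau^2)\le\lambda\alpha+F^*=1-\beta$. So $c_\eps\ge c_\star/\tau^2$. The proof of Theorem~\ref{thm:ub}, restricted to the spectra $\tau^2\be_r$, shows that Algorithm~\ref{alg:one} attains this value.
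\end{proof}

\subsection{Error one third}

\begin{proof}[Proof of Result~\ref{res:values}(i)]
Let $B=2\ln2/\ln(3/2)$. We have $R_{B\be_2}(a)=a^{1/(1+B/2)}$. At $a=1/3$ this has value $2/3$ and slope $\lambda=2/(1+B/2)=0.7381\ldots$. So $F_\lambda(B\be_2)=(2-\lambda)/3=0.4206\ldots$. To get $\Pi_\star(B)=2/3$, it suffices to check that $F_\lambda(B\be_r)$ is smaller for all $r\ne2$.

For a sequence with $r$ entries equal to $t$,
\[
F_\lambda=\Pr[\chi_r^2>q]-\lambda\Pr[\chi^2_r>(1+t)q],\qquad q=\big(2\ln\lambda+r\ln(1+t)\big)/t .
\]
To three decimals, this gives the following values.
\[
\begin{array}{c|ccccccc}
(r,t)&(1,B)&(3,\frac B3)&(4,\frac B4)&(5,\frac B5)&(6,\frac B6)&(8,\frac B7)&(12,\frac B9)\\[2pt]\hline
F_\lambda&0.401&0.416&0.407&0.398&0.389&0.397&0.400
\end{array}
\]
By monotonicity, the last two columns cover $7\le r\le12$. For $r\ge13$ and $L=L_{B\be_r}$,
\[
(\E\sqrt L)^2=\cosh\big(\tfrac12\ln(1+B/r)\big)^{-r}\ge e^{-r\ln^2(1+B/r)/8}\ge0.915,
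\]
since $\ln^2(1+t)/t$ increases on $(0,1]$. By Cauchy--Schwarz, $(\E|L-\lambda|)^2\le(1+\lambda)^2-4\lambda(\E\sqrt L)^2$. So $F_\lambda=\frac12(1-\lambda+\E|L-\lambda|)<0.414$.

By~\eqref{eq:subset}, ternary randomized response has spectrum $2(e^\eps-1)^2(e^\eps+2)^{-2}\be_2$, which gives~\eqref{eq:bracket}. With $x=e^\eps$, the ratio of the two bounds is $\min\{(x+1)^2/(4x),(x+2)^2/(8x)\}$. The second term is the smaller one exactly when $x>\sqrt2$. The ratio is $1$ at $x=2$, and its maximum on $[1,e]$ is $1.0303\ldots$, at $x=\sqrt2$.
\end{proof}

\subsection{High confidence}

\begin{proof}[Proof of Result~\ref{res:values}(ii)]
For a sequence with $r$ entries equal to $t$,
\[
-\ln\E L^{1-z}=\tfrac r2\big(\ln(1+zt)-z\ln(1+t)\big)\le\kappa rt ,
\]
with equality at a maximizing pair $(t_*,z_*)$. Take $t=t_*$ and $r=\lceil\ln(1/\delta)/(\kappa t_*)\rceil$. By the Chernoff bound, thresholding $L$ at $1$ makes both errors at most $\delta$. By~\eqref{eq:subset}, $\cS_\eps$ contains $(1-o(1))\sigma^2\be_r$ as $r\to\infty$. This gives the upper bound.

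For the lower bound we use a tilting argument, as in~\cite{SGB67}. Let $B=\sigma^2c_\eps(\delta,\delta)$. Taking $\lambda=1$ in $\Pi_\eps$ and using Lemma~\ref{lem:flat}, we get $2\delta\ge\E\min(L,1)$ for some $L=L_{B\be_r}$. Put $t=B/r$, and define $z\in(0,1)$ by $1+zt=t/\ln(1+t)$. Under the law $\tilde\E$ tilted by $L^{1-z}$, the variable $\ln L$ is distributed as $\frac12\ln(1+t)(\chi_r^2-r)$. It has mean $0$ and variance $\frac r2\ln^2(1+t)\le B$. By Jensen's inequality,
\[
2\delta\ge\E L^{1-z}\cdot\tilde\E\,e^{-|\ln L|}\ge e^{-\kappa B-\sqrt B}.\qedhere
\]
\end{proof}

\subsection{Low privacy}

\begin{proof}[Proof of Result~\ref{res:values}(iii)]
We claim that $\sum_js_j^2\le\frac{27}{256}(e^\eps-1)$ for all $s\in\cS_\eps$. In the notation of Section~\ref{sec:spectrum}, let $y:=-\min\xi_Z\in[0,1]$ and $v:=\xi_Z+y$. The function $v$ has average $y$ and takes values in $[0,(e^\eps-1)(1-y)]$. So $\|v\|_u^2\le(e^\eps-1)y(1-y)$. Also, $\E v$ is the constant function $\E y$.

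The operator $H$ is the compression of $\E[v\otimes v]$ to the functions of mean zero. Let $v'$ be an independent copy of $v$. Since $0\le\ip v{v'}_u\le\frac12(\|v\|_u^2+\|v'\|_u^2)$,
\[
\sum_js_j^2\le\E\ip v{v'}_u^2\le\E\big[\|v\|_u^2\ip v{v'}_u\big]\le(e^\eps-1)\,\E[y]\,\E[y^2(1-y)].
\]
Now $\frac9{32}-\frac3{16}y-y^2(1-y)=(y-\frac34)^2(y+\frac12)\ge0$, and $\max_a a(\frac9{32}-\frac3{16}a)=\frac{27}{256}$. This proves the claim. By~\eqref{eq:subset}, randomized response on $\lceil e^\eps/3\rceil$ symbols attains the bound asymptotically.

Take $T=xe^{-\eps/2}$ with $x$ fixed, and $t=Ts$ with $s\in\cS_\eps$. Then $t_1\le T\to0$, and $\sum_jt_j^2$ is bounded. Along any sequence with $\frac12\sum_jt_j^2\to d^2$, Lyapunov's theorem gives $L_t\Rightarrow e^{dG_1-d^2/2}$. This is the likelihood ratio of a Gaussian shift by $d$, whose power increases with $d$. The largest attainable $d$ is $x\sqrt{27/512}$. Since $F_\lambda$ is $1$-Lipschitz in $\lambda\in[0,1/\alpha]$, we conclude that
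\[
\Pi_\eps(T)\to\Pr\big[G_1>z_\alpha-x\sqrt{27/512}\big].
\]
The limit equals $1-\beta$ exactly when $x=\sqrt{512/27}\,(z_\alpha+z_\beta)$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:flat}}\label{app:flat}

A maximizer $t$ exists by compactness. If the maximum is $(1-\lambda)_+$, every point is a maximizer, so assume that it is larger. We use $Q$ and $y$ from Lemma~\ref{lem:basic}. By that lemma, $y>0$, $\ \sum_jt_j=B$, and $\partial_jF_\lambda(t)$ takes a common value $\vartheta/2>0$ on the positive coordinates. Let $h$ be the density of $Q$.

\paragraph{At most two positive values.} By Lemma~\ref{lem:basic}(ii), the signed measure
\[
\mathfrak m(ds):=(h(y-s)-\vartheta)\,ds-\vartheta\delta_0\qquad\text{on }[0,\infty)
\]
integrates $e^{-s/t_j}$ to zero for every $t_j>0$. A convergent sum of independent gamma variables is self-decomposable, and self-decomposable laws are unimodal~\cite{Yam78}. So there is an interval $(s_1,s_2)\subseteq(0,y)$ on which $\mathfrak m\ge0$ and outside which $\mathfrak m\le0$. It is nonempty, since the integrals vanish.

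If $t$ had three distinct positive values, some nonzero combination of the three exponentials would vanish at $s_1$ and $s_2$. Such a combination has at most two real zeros, counted with multiplicity. Up to sign, it is therefore positive on $(s_1,s_2)$ and negative outside $[s_1,s_2]$. Its integral against $\mathfrak m$ is then positive, a contradiction.

\paragraph{The second variation.} Suppose that $t$ has two positive values $a<b$, with multiplicities $m_a,m_b$. Vary one coordinate of each kind, keeping $S=a+b$ fixed, and use $P=ab$ as the parameter. Put $D:=1+S+P$, so that $dy/dP=1/(2D)$.

Let $f$ be the density of $Q+aE+bE'$, with independent standard exponentials $E,E'$. Let $g$ be the density obtained by adding an independent copy of $aE+bE'$ once more. These densities are smooth on $(0,\infty)$ and in the parameters. Their Laplace transforms give
\[
h=f+Sf'+Pf'',\qquad f=g+Sg'+Pg'',\qquad\partial_Pf=-\tfrac32g''.
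\]
Put $\phi:=f-Pf'$ and $\psi:=g-Pg'$. From now on, functions are evaluated at $y$. By Lemma~\ref{lem:basic}(ii), the partial derivatives of $F_\lambda$ in the two coordinates are $\frac{a(f+bf')}{2(1+a)}$ and $\frac{b(f+af')}{2(1+b)}$. Hence
\[
\frac{dF_\lambda}{dP}=-\frac{\phi}{2D},\qquad\frac{d}{dP}\big[\phi(y)\big]=-f'+\frac{\phi'}{2D}-\frac32\psi''.
\]
At the maximizer $\phi=0$, so $f'=f/P>0$. Since $h\ge0$, we have $\phi'=f'-Pf''\le Df'$. We will show that $\psi''\ge0$. It follows that $\frac d{dP}\phi\le-f'/2<0$ and $d^2F_\lambda/dP^2>0$, which is impossible at a maximizer.

\paragraph{A formula for $\psi''$.} Put $\mu:=1+m_a/2$, $\nu:=1+m_b/2$ and $M_i:=\mu a^i+\nu b^i$. The Laplace transform of $f$ is $(1+as)^{-\mu}(1+bs)^{-\nu}$. Differentiating it gives the identity $yf=M_1g+(\mu+\nu)Pg'$, valid for all $y>0$. Applying $1-P\frac d{dy}$ gives $y\phi-Pf=M_1\psi+(\mu+\nu)P\psi'$. At our point, where $\phi=0$, we obtain
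\[
0=\psi+S\psi'+P\psi'',\qquad-Pf=M_1\psi+(\mu+\nu)P\psi',\qquad y\phi'-f=M_1\psi'+(\mu+\nu)P\psi''.
\]
Also $y\phi'-f=-Pf\cdot(yf'/f)'$ there. Eliminating $\psi$ and $\psi'$,
\begin{equation}\label{eq:psi}
\mu\nu(b-a)^2\psi''=f\cdot\big(-M_2\,(yf'/f)'-M_1\big).
\end{equation}
For $w>0$, let $V$ have density proportional to $v^{\mu-1}(1-v)^{\nu-1}e^{-wv}$ on $(0,1)$. Put $z(w):=w\E V$ and $\omega:=z'$. Let $d:=1/a-1/b$. The convolution formula for $f$ gives $yf'/f=\mu+\nu-1-y/b-z(w)$ at $w=d\cdot y$. So~\eqref{eq:psi} becomes
\begin{equation}\label{eq:psi2}
\mu\nu(b-a)^2\psi''=f\,d\,b^2\big(\nu\omega-\mu(a/b)^2(1-\omega)\big).
\end{equation}

\paragraph{A differential inequality.} The variable $wV$ has density proportional to $s^{\mu-1}e^{-s}(1-s/w)_+^{\nu-1}$. This increases with $w$ in the likelihood ratio order and tends to a gamma density of mean $\mu$. So $\omega\ge0$ and $z\le\mu$. Also $\omega=\E V-w\Var V<1$. Define
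\[
\zeta:=\frac{\mu+\nu-1-z}w,\qquad\rho:=\frac\zeta{1+\zeta},\qquad\Gamma:=\nu\omega-\mu\rho^2(1-\omega).
\]
Then $\rho\in(0,1)$ decreases with $w$. Also $\Gamma(0+)=0$, since $\rho(0+)=1$ and $\omega(0)=\mu/(\mu+\nu)$.

Integration by parts gives $\mu\E(1-V)-\nu\E V=w\E[V(1-V)]$, which rearranges to $\omega=\mu-z(1+\zeta)$. Since $w\zeta'=-(\omega+\zeta)$, differentiation gives $w\omega'=z(\omega+\zeta)-w\omega(1+\zeta)$. Substituting $z=(\mu-\omega)(1-\rho)$ and $\rho w(1+\zeta)=\mu+\nu-1-z$, we find
\[
\rho w\,\omega'=\omega(1-\omega)(1-\rho^2)-\Gamma .
\]
Wherever $\Gamma<0$, therefore, $\omega$ increases, and so does $\Gamma$. Hence $\Gamma\ge0$ for all $w>0$.

Finally, $f'(y)>0$ means $\zeta>a/(b-a)$ at $w=d\cdot y$, that is, $\rho>a/b$. The bracket in~\eqref{eq:psi2} is thus at least $\Gamma\ge0$. So $t$ has only one positive value. \qed

\section{Proof of Theorem~\ref{thm:rigid}}\label{app:rigid}

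Suppose not. Then along some sequence $\eps\to0$ there are channels $W$ whose rescaled spectra $t=Bs/\tau^2$ satisfy $F_\lambda(t)>F^*$. We pass to subsequences freely, and constants may depend on the sequence. All norms and inner products of functions are taken with respect to the uniform input law.

\paragraph{Two-valued channels.} Each function $W(z\mid\cdot)$ takes values in an interval $[c(1-\tau),c(1+\tau)]$. It is therefore a convex combination of functions $c(1+\tau\varsigma)$, where $\varsigma$ is a sign function. Splitting the outputs accordingly can only increase $\Var(\E[\phi(X)\mid Z])$, and hence the eigenvalues. So we may assume that $W(z\mid x)=c_z(1+\tau\varsigma_z(x))$.

Let $\mathbf E$ average over $z$ with weights proportional to $c_z$, and let $\bar\varsigma$ be the mean of $\varsigma$ over inputs. Since $\sum_zW(z\mid x)=1$, the number $m:=\mathbf E\varsigma(x)$ does not depend on $x$. We have
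\begin{equation}\label{eq:H}
\frac H{\tau^2}=\mathbf E\,\frac{(\varsigma-\bar\varsigma)\otimes(\varsigma-\bar\varsigma)}{(1+\tau m)(1+\tau\bar\varsigma)}.
\end{equation}
For $|v|\le1$ we have $\frac{1-v^2}{1+\tau v}\le1-\tau v-(1-\tau)v^2$. With $\eta_1:=\mathbf E\bar\varsigma^2$ and $\tau\le1/3$, this gives
\begin{equation}\label{eq:trace}
\tr H/\tau^2\le1+3\tau|m|-\eta_1/2 .
\end{equation}

Since $\sum_jt_j\le B\sigma^2/\tau^2\to B$, any limit of $t$ maximizes $F_\lambda$ on $\cT_B$. By Lemma~\ref{lem:flat}, we may assume that $t\to B\be_r$, and the convergence then holds in $\ell_1$. Let $U$ be the span of the top $r$ eigenfunctions, and put
\[
\eta_2:=\sum_{j>r}s_j/\tau^2,\qquad\eta:=\eta_1+\eta_2 .
\]
As $U$ is orthogonal to constants,~\eqref{eq:H} gives $\mathbf E\dist(\varsigma,U)^2\le2\eta$. The main point is that $|m|=O(\eta)$; Cauchy--Schwarz alone would give only $\sqrt\eta$.

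\paragraph{Rounding to a bounded partition.} Draw $r$ independent copies $\varsigma_1,\dots,\varsigma_r$ of $\varsigma$. Let $G$ be the matrix of their coordinates in an orthonormal basis of $U$. Its columns have norm at most $1$, and by~\eqref{eq:H} their second moment matrix tends to $I/r$. So $|\det G|\le1$ and $\mathbf E(\det G)^2\to r!/r^r$. Thus $|\det G|\ge c$ with probability bounded away from $0$.

By Markov's inequality, we can fix copies for which, in addition, $\dist(\varsigma_i,U)^2\le C\eta$ for all $i$. Then $\|G^{-1}\|\le C$. So every element of the unit ball of $U$ is within $C\sqrt\eta$ of the span of the $\varsigma_i$.

Partition the inputs into $2^r$ cells, some possibly empty, according to the values of $\varsigma_1,\dots,\varsigma_r$. Every $\varsigma$ is within $\dist(\varsigma,U)+C\sqrt\eta$ of a function that is constant on cells. Let $\tilde\varsigma$ be the sign of that function. Taking the sign at most doubles the distance to $\varsigma$. As both functions take values $\pm1$,
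\begin{equation}\label{eq:round}
\mathbf E\|\varsigma-\tilde\varsigma\|_{L^1}=\tfrac12\mathbf E\|\varsigma-\tilde\varsigma\|_{L^2}^2=O(\eta).
\end{equation}

\paragraph{Bounding $m$.} Let $\pi$ be the vector of cell masses. We may assume that it converges to some $\pi_0$. Put $\varpi:=\pi_0/\pi$ on each nonempty cell. Eventually $0\le\varpi\le2$, and $\varpi$ has mean $1$. By~\eqref{eq:round},
\[
m=\mathbf E\ip\varpi\varsigma=\mathbf E\ip\varpi{\tilde\varsigma}+O(\eta).
\]
Now $\ip\varpi{\tilde\varsigma}$ is a signed sum of the entries of $\pi_0$, so it lies in a fixed finite set. It is therefore either $0$ or at least some $c_0>0$ in absolute value. In the latter case $|\ip1{\tilde\varsigma}|\ge c_0/2$ once $\|\pi-\pi_0\|_1\le c_0/2$. But $\mathbf E\ip1{\tilde\varsigma}^2=O(\eta)$, by~\eqref{eq:round} and the definition of $\eta_1$. So the latter case has probability $O(\eta)$, and $|m|=O(\eta)$.

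\paragraph{Conclusion.} By~\eqref{eq:trace}, eventually
\[
b:=B-\sum_{j\le r}t_j\ \ge\ B\big(\eta_1/2+\eta_2-O(\tau\eta)\big)\ \ge\ B\eta/4 .
\]
Obtain $t'\in\cT_B$ from $t$ by deleting the coordinates $j>r$ and adding $b$ to $t_1$. The segment from $t$ to $t'$ converges to $B\be_r$ in $\ell_1$. By Lemma~\ref{lem:basic}, on this segment $\partial_1F_\lambda\ge c>0$, while $\sup_{j>r}\partial_jF_\lambda\to0$. Hence
\[
F_\lambda(t')\ge F_\lambda(t)+cb-o(1)\cdot B\eta_2\ge F_\lambda(t)>F^*,
\]
a contradiction. \qed

\section{Proof of Lemma~\ref{lem:mgf}}\label{app:mgf}

We drop the index $x$ and condition on the samples. By symmetry we may assume $\mu\ge0$. Let $G$ be a standard Gaussian, and choose $K\ge1$ with $\E(|G|-K)_+^2<\eta/2$. Let $U\ge4K$ be a large constant.

\paragraph{Large $\mu$.} Suppose that $\mu>U$. For any $v_0\le1/2$ we have $\psi(\mu)\le\mu/2$. If $|\zeta|\ge\mu/2$, the left side of the lemma is at most $K\mu\le-\mu/2+C\zeta^2$. Otherwise $\Pr[Y<K]\le e^{-\mu^2/(32(1+\sigma^2))}$, so for large $U$,
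\[
\E e^{-\mu f(Y)}\le e^{-K\mu}+e^{K\mu}\Pr[Y<K]\le e^{-\mu/2}.
\]

\paragraph{Bounded $\mu$.} A Gaussian change of measure gives
\[
\Lambda(\mu):=\ln\E e^{-\mu f(\mu+G)}=-\frac{\mu^2}2+\ln\E\cosh\big(\mu(|G|-K)_+\big).
\]
This is negative for all $\mu>0$, because $\E\cosh(\mu G)=e^{\mu^2/2}$. Near $0$ it is at most $-(1-\eta/2)\mu^2/2$, by the choice of $K$. Since $\psi(\mu)\le\min(\mu^2/2,v_0\mu)$, a small enough $v_0$ makes $\Lambda\le-(1-\eta/2)\psi$ on $[0,U]$.

The $L^1$ Berry--Esseen theorem~\cite{CGS11} says that a sum of independent centered variables with total variance $1$ is within Wasserstein-$1$ distance of $\mathcal N(0,1)$ at most an absolute constant times the sum of their third absolute moments. Here $Y-\mu-\zeta$ is a sum of $n$ independent centered terms of size $O(1/\sqrt n)$, with total variance $1+\sigma^2\hat p(x)$. So $Y$ is within distance $|\zeta|+C\hat p(x)+C/\sqrt n$ of $\mu+G$.

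For $\mu\le U$, the function $e^{-\mu f}$ is $C\mu$-Lipschitz and is at least $e^{-KU}$. Hence
\[
\ln\E e^{-\mu f(Y)}\le\Lambda(\mu)+C\mu\big(|\zeta|+\hat p(x)+1/\sqrt n\big).
\]
Finally, $\psi(\mu)\ge c\mu^2$ on $[0,U]$. So $C\mu|\zeta|\le\frac\eta2\psi(\mu)+C'\zeta^2$, which completes the proof. \qed

\end{document}
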